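\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{Double Affine Hecke Algebras of Rank 1 and the Rigidity\\ of the $\Z_3$-Symmetric Askey--Wilson Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ denote the double affine Hecke algebra of type $(C_1^\vee,C_1)$. Ito and Terwilliger found elements $x$, $y$, $z$ of $H$ that commute with the generator $t_1$ and satisfy the $\Z_3$-symmetric Askey--Wilson relations. We strengthen their theorem in two ways. First, over any commutative ring and for all parameters, these relations and one cubic relation present the centralizer of $t_1$. Second, we prove a converse. In the universal algebra $\hat H$, every noncommutative solution of the relations in that centralizer comes from $x$, $y$, $z$ by rescaling and the action of the braid group $B_3$. The same holds in the spherical subalgebra of $H$ over a field when $q$ is not a root of unity. For every $q$ we classify the solutions of all four relations that generate the spherical subalgebra, and we solve the isomorphism problem for these algebras. For $q$ not a root of unity we obtain an analog of the Dixmier conjecture and the automorphism group of the universal Askey--Wilson algebra. Examples show that this assumption on $q$ cannot be dropped.
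\end{abstract}

\section{Introduction}

Double affine Hecke algebras (DAHA) were introduced by Cherednik~\cite{Ch}, and for nonreduced root systems by Sahi~\cite{Sa}. The DAHA $H$ of type $(C_1^\vee,C_1)$ is closely tied to Zhedanov's Askey--Wilson algebra~\cite{Zh}. We recall some of what is known. For $q=1$, Oblomkov~\cite{Ob} identifies the spherical subalgebra of $H$ with the coordinate ring of an affine cubic surface. For $q$ not a root of unity, Koornwinder~\cite{K1,K2} identifies it with a quotient of the Askey--Wilson algebra. In \cite[Theorem~2.4]{IT} Ito and Terwilliger display elements $x$, $y$, $z$ of $H$ that commute with a generator $t_1$ and solve the {\it $\Z_3$-symmetric Askey--Wilson relations}
\begin{equation}\label{eq:AW}
\begin{split}
qXY-q^{-1}YX&=g_zZ+h_z,\\
qYZ-q^{-1}ZY&=g_xX+h_x,\\
qZX-q^{-1}XZ&=g_yY+h_y,
\end{split}
\end{equation}
with coefficients that are Laurent polynomials in $t_1$. They use an action of the braid group $B_3$ on a universal DAHA $\hat H$. In \cite{T1,T2} Terwilliger introduces the universal Askey--Wilson algebra $\Delta_q$ and embeds it in a variant $\hat H_q$ of $\hat H$. He also finds a cubic relation among $x$, $y$, $z$, and presents the centralizer of $t_1$ in $\hat H_q$.

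In this paper we answer two questions about the theorem of Ito and Terwilliger. The first is whether the known relations describe the centralizer of $t_1$ completely for all parameters. We show that they do, over any commutative ring. The second is whether the centralizer contains other solutions of \eqref{eq:AW}. We show that in $\hat H$ the only noncommutative solutions are the rescaled $B_3$-images of $x$, $y$, $z$. We prove a corresponding result for each choice of parameters, and apply it to isomorphisms, automorphisms and endomorphisms.

Here is an outline of the proofs. Let $K$ denote the subalgebra generated by $t_1$. We show that $H$ is the direct sum of $K$ and a free $K$-bimodule; this settles the first question. For the second question we use the $B_3$ action to build a basis indexed by $\Z^2/\{\pm1\}$. Each element then has a Newton polygon. We show that the three Newton polygons of a noncommutative solution are line segments. If one of them were not, then a continuity argument would produce a scalar in the $B_3$-orbit of the solution. Once the polygons are known, the solution is found by comparing coefficients.

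\section{The DAHA of type $(C_1^\vee,C_1)$ and the main results}

Algebras are associative with $1$, and $\F$ is an arbitrary field.

\begin{Definition}\label{def:H}
Let $R$ be a commutative ring, let $q\in R^\times$, and let $T,U,V,W\in R$. Let $H$ denote the $R$-algebra with invertible generators $t$, $u$, $v$, $w$ and relations
\[
t+t^{-1}=T,\quad u+u^{-1}=U,\quad v+v^{-1}=V,\quad w+w^{-1}=W,\quad uwvt=q^{-1}.
\]
Let $K$ denote the subalgebra generated by $t$, and let $C$ denote the centralizer of $t$. Define
\[
x=ut+(ut)^{-1},\qquad y=vt+(vt)^{-1},\qquad z=wt+(wt)^{-1}.
\]
\end{Definition}

\begin{Note}
In \cite{IT} the elements $u,w,v,t$ are called $t_0^\vee,t_0,t_1^\vee,t_1$. For $R=\F$, $T=k_1+k_1^{-1}$, and so on, we get the DAHA $H(k_0,k_1,k_0^\vee,k_1^\vee;q)$. For $R=\F[Q^{\pm1},T,U,V,W]$ in five indeterminates and $q=Q$ we get $\hat H$. For $R=\F[T,U,V,W]$ and $q\in\F$ we get $\hat H_q$. By \cite[Lemma~3.8]{IT}, $x=tu+(tu)^{-1}$ and $x$ commutes with $t$ and $u$. Similar statements hold for $y$ and $z$.
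\end{Note}

\begin{Definition}\label{def:A}
Let $S$ be a commutative ring, $q\in S^\times$, and $\pi=(\alpha,\beta,\gamma,\omega)\in S^4$. Elements $X$, $Y$, $Z$ of an $S$-algebra form a {\it $(q,\pi)$-triple} whenever
\begin{gather}
qXY-q^{-1}YX+(q^2-q^{-2})Z=(q-q^{-1})\gamma,\label{eq:1}\\
qYZ-q^{-1}ZY+(q^2-q^{-2})X=(q-q^{-1})\alpha,\label{eq:2}\\
qZX-q^{-1}XZ+(q^2-q^{-2})Y=(q-q^{-1})\beta,\label{eq:3}\\
qXYZ+q^2X^2+q^{-2}Y^2+q^2Z^2-q\alpha X-q^{-1}\beta Y-q\gamma Z=\omega.\label{eq:4}
\end{gather}
We regard the {\it parameter} $\pi$ as part of the triple. Let $A_S(q,\pi)$ denote the $S$-algebra with generators $x$, $y$, $z$ subject to these four relations.
\end{Definition}

Here is our first main result.

\begin{Theorem}\label{thm:C}
Referring to Definition~{\rm\ref{def:H}}, put $\tau=q^{-1}t+qt^{-1}$ and define $\pi\in K^4$ by
\begin{gather*}
\alpha=VW+U\tau,\qquad \beta=WU+V\tau,\qquad \gamma=UV+W\tau,\\
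\omega=(q+q^{-1})^2-\tau^2-U^2-V^2-W^2-\tau UVW.
\end{gather*}
Then the following {\rm(i)--(iii)} hold.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The $K$-bimodule $H$ is the direct sum of $K$ and a free $K\otimes_RK$-module.
\item[\rm(ii)] The elements $x^iz^\epsilon y^j$ $(i,j\ge0,\ \epsilon\in\{0,1\})$ form a $K$-basis of $C$.
\item[\rm(iii)] $(x,y,z)$ is a $(q,\pi)$-triple, and the induced map $A_K(q,\pi)\to C$ is an isomorphism.
\end{enumerate}
\end{Theorem}

\begin{Note}\label{note:sph}
Suppose $R=\F$ and $T=k_1+k_1^{-1}$. Then $C/(t-k_1)C\cong A_\F(q,\pi|_{t=k_1})$. If $k_1^2\ne1$, then $e=(t-k_1^{-1})/(k_1-k_1^{-1})$ is an idempotent, and this quotient is the spherical subalgebra $eHe=eC$. So our results about $A_\F(q,\pi)$ apply to every spherical subalgebra.
\end{Note}

\begin{Definition}\label{def:moves}
We define two {\it moves} $b$, $c$ on triples:
\begin{align*}
b:\ (X,Y,Z;\alpha,\beta,\gamma,\omega)&\mapsto(Y,Z,X;\beta,\gamma,\alpha,\omega),\\
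c:\ (X,Y,Z;\alpha,\beta,\gamma,\omega)&\mapsto(Y,X,Z';\beta,\alpha,\gamma,\omega),\qquad Z'=q\gamma-q^2Z-qXY.
\end{align*}
The results are again triples, by Lemma~\ref{lem:sym} below. A triple in $A_S(q,\pi)$ is {\it standard} whenever it comes from $(x,y,z)$ by a sequence of moves. A {\it sign change} multiplies $X$, $Y$, $Z$, and also $\alpha$, $\beta$, $\gamma$, by $\varepsilon_1$, $\varepsilon_2$, $\varepsilon_3$ respectively, where $\varepsilon_i=\pm1$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$.
\end{Definition}

The next two theorems give the converse to the theorem of Ito and Terwilliger. The $B_3$ action on $\hat H$ is that of \cite[Lemma~4.2]{IT}.

\begin{Theorem}\label{thm:hat}
Let $X,Y,Z,g_x,g_y,g_z,h_x,h_y,h_z$ be elements of $\hat H$ that commute with $t$ and satisfy \eqref{eq:AW} with $q=Q$. Assume that $X$, $Y$, $Z$ commute with the six coefficients but do not mutually commute. Then there exist $\sigma\in B_3$ and nonzero $\mu_1,\mu_2,\mu_3\in K$ such that
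\[
X=\mu_1\sigma(x),\qquad Y=\mu_2\sigma(y),\qquad Z=\mu_3\sigma(z).
\]
\end{Theorem}

\begin{Theorem}\label{thm:rigid}
Let $q\in\F^\times$, $\pi\in\F^4$, and $A=A_\F(q,\pi)$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] Assume $q$ is not a root of unity. Let $X,Y,Z\in A$ satisfy \eqref{eq:AW}, with coefficients in $A$ that commute with $X$, $Y$, $Z$. Then either $X$, $Y$, $Z$ mutually commute, or they are nonzero scalar multiples of the respective entries of a standard triple.
\item[\rm(ii)] Let $q$ be arbitrary. Let $(X,Y,Z)$ be a $(p,\pi')$-triple that generates $A$, where $p\in\F^\times$ and $\pi'\in\F^4$. After applying some, possibly none, of the replacements
\[
(X,Y,Z;p)\to(Y,X,Z;p^{-1}),\qquad (X,Y,Z;p)\to(-X,-Y,-Z;-p),
\]
we have $p=q$, and $(X,Y,Z)$ is a sign change of a standard triple. The first replacement swaps $\alpha'$, $\beta'$ and the second fixes $\pi'$. Neither is needed if $p=q$ and $q^4\ne1$.
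\end{enumerate}
\end{Theorem}

For $q\in\F^\times$ with $q^4\ne1$, the {\it universal Askey--Wilson algebra} $\Delta_q$ has generators $x$, $y$, $z$, and its relations assert that the left sides of \eqref{eq:1}--\eqref{eq:3} are central. These equations then define $\alpha$, $\beta$, $\gamma$, and \eqref{eq:4} defines a central element $\omega$ \cite[Section~6]{T1}. Thus $\Delta_q=A_S(q,\pi)$ for the polynomial ring $S=\F[\alpha,\beta,\gamma,\omega]$. The moves give an action of ${\rm PSL}_2(\Z)$ on $\Delta_q$ \cite[Theorem~3.1]{T1}. The sign changes give a group $\Sigma$ of automorphisms, which is $\Z_2\times\Z_2$ if ${\rm Char}(\F)\neq2$ and trivial otherwise.

\begin{Corollary}\label{cor}
The following {\rm(i)--(iii)} hold.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The $\F$-algebras $A_\F(p,\pi')$, $A_\F(q,\pi)$ are isomorphic if and only if $p\in\{\pm q,\pm q^{-1}\}$, $\omega'=\omega$, and $(\alpha',\beta',\gamma')$ comes from $(\alpha,\beta,\gamma)$ by a permutation and a sign change.
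\item[\rm(ii)] Assume $q$ is not a root of unity. Then every endomorphism of $A_\F(q,\pi)$ or of $\Delta_q$ with noncommutative image is an automorphism. Moreover ${\rm Aut}(\Delta_q)=\Sigma\rtimes{\rm PSL}_2(\Z)$.
\item[\rm(iii)] Assume $q^4\ne1$. Then $\Sigma\rtimes{\rm PSL}_2(\Z)$ is the group of automorphisms of $\Delta_q$ that preserve $\F[\alpha,\beta,\gamma,\omega]$.
\end{enumerate}
\end{Corollary}

Theorem~\ref{thm:C} is proved in Section~\ref{sec:C}, and the other results in Section~\ref{sec:proof}. In Section~\ref{sec:root} we show that Theorem~\ref{thm:rigid}(i) and Corollary~\ref{cor}(ii) become false without the assumption on $q$.

We now compare these results with earlier work. The relations in Theorem~\ref{thm:C}(iii) are not new: \eqref{eq:1}--\eqref{eq:3} are from \cite{IT} and \eqref{eq:4} is from \cite{T2}. The centralizer is presented in \cite{T2} for $\hat H_q$ with $q^4\ne1$. It is presented in \cite{K2} for $R=\mathbb C$, assuming among other things that $q$ is not a root of unity and $k_1^2\ne1$. A centralizer can grow under specialization, and Theorem~\ref{thm:C}(i) is what excludes this here.

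The closest results to Theorems~\ref{thm:hat} and~\ref{thm:rigid} that we know of are commutative. \`El'-Huti~\cite{El} describes the automorphisms of the cubic surfaces that arise for $q=1$. Abboud~\cite{Ab} shows that a dominant endomorphism of a smooth such surface is an automorphism. March\'e and Simon~\cite{MS} find the automorphisms of character varieties using the valuations attached to measured laminations. Our degree functions $f\mapsto h_f(\lambda)$ are modeled on those valuations, and our basis is modeled on the multicurve basis for the skein algebra of the four-holed sphere~\cite{BP}. The indexing in Section~\ref{sec:braid} is familiar from Markoff triples~\cite{Bo}. The use of Newton polygons for such questions goes back to Dixmier~\cite{Di}.

\section{The algebra $A_S(q,\pi)$}

In this section we carry some facts about $\Delta_q$ over to an arbitrary commutative ring $S$. We use the following results of Terwilliger, for the field $\mathbb Q(q)$ with $q$ an indeterminate.
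\begin{itemize}\itemsep=0pt
\item[(T1)] The elements $x^iz^\epsilon y^j$ $(i,j\ge0,\ \epsilon\in\{0,1\})$ form a basis of $\Delta_q$ over the polynomial ring in $\alpha,\beta,\gamma,\omega$ \cite[Section~2]{T2}.
\item[(T2)] The moves $b$, $c$ define automorphisms of $\Delta_q$ \cite[Theorems~3.1, 6.4]{T1}. There is an isomorphism $\Delta_{q^{-1}}\to\Delta_q$ that swaps $x$, $y$, swaps $\alpha$, $\beta$, and fixes $z$, $\gamma$, $\omega$ \cite[Section~2]{T2}.
\end{itemize}

Write $A=A_S(q,\pi)$. For $r\ge0$ let $A_r$ denote the span of the words in $x$, $y$, $z$ that have at most $r$ letters from $\{y,z\}$.

\begin{Lemma}\label{lem:basis}
The elements $x^iz^\epsilon y^j$ with $i,j\geq0$, $\epsilon\in\{0,1\}$, $\epsilon+j\le r$ form an $S$-basis of $A_r$.
\end{Lemma}

\begin{proof}
By \eqref{eq:1} and \eqref{eq:3}, $A_1=S[x]+S[x]y+S[x]z$. By \eqref{eq:2} and \eqref{eq:4}, both $yz$ and $z^2$ lie in $A_1+A_1y$. So $A_2=A_1+A_1y$, and therefore $A_r=A_{r-1}+A_{r-1}y$ for $r\ge2$. By induction the given elements span $A_r$.

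Let $S_0=\Z[q^{\pm1},\alpha,\beta,\gamma,\omega]$ in five indeterminates. By (T1) the natural map $A_{S_0}\to\Delta_q$ sends our spanning set to an $S_0$-independent set. So that set is a basis, and the map is injective. The general case follows since $A=S\otimes_{S_0}A_{S_0}$.
\end{proof}

\begin{Lemma}\label{lem:sym}
Let $(X,Y,Z)$ be a $(q,\pi)$-triple.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] Moves and sign changes give triples for the same $q$. Also $b^3=c^2=1$.
\item[\rm(ii)] $(Y,X,Z)$ is a $(q^{-1},(\beta,\alpha,\gamma,\omega))$-triple, and $(-X,-Y,-Z)$ is a $(-q,\pi)$-triple.
\item[\rm(iii)] We have
\begin{gather}
qZ+q^{-1}Z'+XY=\gamma=q^{-1}Z+qZ'+YX,\label{eq:sum}\\
Z'Z=q^2X^2+q^{-2}Y^2-q\alpha X-q^{-1}\beta Y-\omega.\label{eq:prod}
\end{gather}
\end{enumerate}
\end{Lemma}

\begin{proof}
Given the definition of $Z'$, part (iii) restates \eqref{eq:1} and \eqref{eq:4}. Clearly $b^3=1$, and \eqref{eq:sum} gives $c^2=1$. The assertions about signs hold by inspection. The remaining assertions are identities that need only be checked in $A_{S_0}$. They hold there by (T2), since $A_{S_0}$ embeds in~$\Delta_q$.
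\end{proof}

The operations in (i), (ii) are invertible. So they preserve the subalgebra generated by a triple, and they induce isomorphisms among the algebras of Definition~\ref{def:A}.

\section{The proof of Theorem \ref{thm:C}}\label{sec:C}

Put $\xi=tu$ and $\eta=vt$, so that $x=\xi+\xi^{-1}$ and $y=\eta+\eta^{-1}$. We use two more results of Terwilliger, which concern $\hat H_q$ over $\mathbb Q(q)$. His generators $t_0,t_1,t_2,t_3$ are our $t,u,w,v$.
\begin{itemize}\itemsep=0pt
\item[(T3)] The elements $\xi^i\eta^jt^\epsilon$ $(i,j\in\Z,\ \epsilon\in\{0,1\})$ form a basis of $\hat H_q$ over the polynomial ring in $T,U,V,W$ \cite[Section~7]{T2}.
\item[(T4)] In $\hat H_q$ the elements $x$, $y$, $z$ satisfy \eqref{eq:1}--\eqref{eq:4}, with $\pi$ as in Theorem~\ref{thm:C} \cite[Theorems~4.1, 4.4]{T2}.
\end{itemize}

Define $K$-bimodules $M=K+KuK$ and $M'=K+KvK$. Put $M_0=M_0'=K$, and for $i\ge1$ put
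\[
M_i=M_{i-1}+x^{i-1}M,\qquad M_i'=M_{i-1}'+M'y^{i-1}.
\]
Each of $\{1,t\}$ and $\{1,t^{-1}\}$ spans $K$. Hence $M=K+\xi K+\xi^{-1}K$ and $M'=K+\eta K+\eta^{-1}K$. Since $y$ commutes with $M'$, induction gives
\begin{equation}\label{eq:M}
M_i=\sum_{|k|\le i}\xi^kK,\qquad M'_j=\sum_{|l|\le j}\eta^lK,\qquad M_iM_j'=\sum_{|k|\le i,\ |l|\le j}\xi^k\eta^lK.
\end{equation}

\begin{Lemma}\label{lem:pbw}
For every $R$, the elements $\xi^i\eta^jt^\epsilon$ form an $R$-basis of $H$, and $(x,y,z)$ is a $(q,\pi)$-triple in the $K$-algebra $C$.
\end{Lemma}

\begin{proof}
The union of the $M_i$ is stable under left multiplication by $t^{\pm1}$ and $\xi^{\pm1}$. So it is the subalgebra $H_u$ generated by $M$. Likewise the union of the $M_j'$ is the subalgebra $H_v$ generated by $M'$. The relation $uwvt=q^{-1}$ gives
\begin{gather*}
w=q^{-1}u^{-1}t^{-1}v^{-1},\qquad vtu=q^{-1}(W-w),\\
v^{-1}u^{-1}=q^2tuw^2vt=qWt-q^2tuvt.
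\end{gather*}
Thus $w$, $vtu$, $vu$ lie in $MM'$, and so $M'M\subseteq MM'$. It follows that $H_vH_u\subseteq H_uH_v$, and hence $H=H_uH_v$. By \eqref{eq:M} the given elements span $H$. For $R=\Z[q^{\pm1},T,U,V,W]$ they are independent by (T3). In that case $H$ embeds in $\hat H_q$, and (T4) applies. The general case follows by base change.
\end{proof}

Let $\mathcal B$ denote the family of elements
\[
x^iuy^j,\qquad vy^j,\qquad x^iwy^j\qquad(i,j\ge0).
\]
We assign to them the bidegrees $(i+1,j)$, $(0,j+1)$, $(i+1,j+1)$ respectively.

\begin{Lemma}\label{lem:free}
The elements $1$, $t$, together with $h$, $th$, $ht$, $tht$ for $h\in\mathcal B$, form an $R$-basis of~$H$.
\end{Lemma}

\begin{proof}
We have $u^{-1}t^{-1}v^{-1}=qw$. Expanding $u^{-1}y$ gives
\[
u^{-1}v^{-1}t=uy+qw-Uy+Vu^{-1}t.
\]
Therefore $MM'=M+M'+KuyK+KwK$. So for $i,j\ge1$,
\[
M_iM_j'=M_{i-1}M_j'+M_iM_{j-1}'+Kx^{i-1}uy^jK+Kx^{i-1}wy^{j-1}K.
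\]
Also $M_i=M_{i-1}+Kx^{i-1}uK$ and $M_j'=M_{j-1}'+Kvy^{j-1}K$. By induction, $M_rM_r'$ is the sum of $K$ and the $KhK$ for those $h\in\mathcal B$ whose bidegree has both coordinates at most $r$. There are $2r^2+2r$ such $h$. So $M_rM_r'$ is spanned by $2+4(2r^2+2r)=2(2r+1)^2$ of the listed elements. By \eqref{eq:M} and Lemma~\ref{lem:pbw}, $M_rM_r'$ is free of this rank. Over a commutative ring, a spanning set whose size equals the rank is a basis. Now take the union over $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (i) is Lemma~\ref{lem:free}. For $h\in\mathcal B$, each element of $KhK$ is uniquely $f=\kappa h+\kappa'ht^{-1}$ with $\kappa,\kappa'\in K$. We compute
\[
t^{-1}f-ft^{-1}=(\kappa+t\kappa')(t^{-1}h-ht^{-1}).
\]
So $f\in C$ if and only if $\kappa=-t\kappa'$. Consequently $C$ has a $K$-basis consisting of $1$ and the elements $\partial(h)=th-ht^{-1}$ for $h\in\mathcal B$. Note that $\partial(u)=x-Ut^{-1}$, and similarly for $v$, $w$. Since $x$, $y$ commute with $t$,
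\begin{gather*}
\partial(x^iuy^j)=x^{i+1}y^j-Ut^{-1}x^iy^j,\qquad \partial(vy^j)=y^{j+1}-Vt^{-1}y^j,\\
\partial(x^iwy^j)=x^izy^j-Wt^{-1}x^iy^j.
\end{gather*}
These equations are unitriangular with respect to total degree, which gives (ii). Part (iii) follows from (ii) and Lemmas~\ref{lem:basis},~\ref{lem:pbw}.
\end{proof}

\section{The braid group orbit of a triple}\label{sec:braid}

In this section we index the elements that the moves produce from a given triple. The group $B_3=\langle b,c\mid b^3=c^2\rangle$ acts on triples through its quotient ${\rm PSL}_2(\Z)=\langle b,c\mid b^3=c^2=1\rangle$.

\begin{Definition}
A {\it frame} is a pair $(m,n)$ of vectors in $\Z^2$ with $\det(m,n)=1$. We identify $(m,n)$ with $(-m,-n)$. The {\it initial frame} is $((1,0),(0,1))$. The moves act on frames by $b(m,n)=(n,n-m)$ and $c(m,n)=(n,-m)$.
\end{Definition}

Viewing frames as elements of ${\rm PSL}_2(\Z)$, these moves are the right multiplications by the usual generators. So the action on frames is simply transitive, and it commutes with the linear action of ${\rm SL}_2(\Z)$ on $\Z^2$.

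\begin{Lemma}\label{lem:index}
Let $(X,Y,Z)$ be a triple. There are unique elements $X_m=X_{-m}$, for primitive $m\in\Z^2$, with the following property. A sequence of moves that takes the initial frame to $(m,n)$ takes $(X,Y,Z)$ to $(X_m,X_n,X_{m-n})$. For the latter triple the element $Z'$ is $X_{m+n}$.
\end{Lemma}

\begin{proof}
By simple transitivity each frame $(m,n)$ determines a triple. The move $c$ followed by $b$ sends $(m,n)$ to $(m,m+n)$, and it fixes the first entry of a triple. So the first entry depends only on $\pm m$; call it $X_m$. Apply $b$ and $b^2$ to identify the other two entries, and apply $c$ to get the last assertion.
\end{proof}

In particular the standard triples are the $(x_m,x_n,x_{m-n})$.

\begin{Lemma}\label{lem:orbit}
In $C\subseteq\hat H$, the standard triples are the images of $(x,y,z)$ under the automorphisms in $B_3$. In $\Delta_q$, they are the images under the automorphisms in ${\rm PSL}_2(\Z)$.
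\end{Lemma}

\begin{proof}
By \cite[Lemmas~4.2, 4.3, Theorem~5.1]{IT} the automorphisms $b$, $c$ of $\hat H$ fix $t$, $Q$. They send $(x,y,z;U,V,W)$ to $(y,z,x;V,W,U)$ and $(y,x,z';V,U,W)$ respectively. So they act on $(x,y,z;\pi)$ as the moves $b$, $c$. The same is true in $\Delta_q$ by definition. Applying an automorphism that fixes $q$ commutes with making a move. The result follows by induction on word length.
\end{proof}

\section{Newton polygons}

Throughout this section $A=A_\F(q,\pi)$, with $q$ and $\pi$ arbitrary. Let $\mathbb T$ denote the $\F$-algebra with invertible generators $s$, $P$ and the relation $Ps=q^2sP$. It is a domain with basis $s^iP^j$ $(i,j\in\Z)$. Let ${\rm gr}\,A=\bigoplus_rA_r/A_{r-1}$, where $A_{-1}=0$.

\begin{Lemma}\label{lem:symbol}
There is an injective algebra homomorphism ${\rm gr}\,A\to\mathbb T$ that sends
\[
x\mapsto s+s^{-1},\qquad y\mapsto P,\qquad z\mapsto-q^{-1}s^{-1}P.
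\]
\end{Lemma}

\begin{proof}
The leading parts of \eqref{eq:1}--\eqref{eq:4} are
\begin{gather*}
qxy-q^{-1}yx+(q^2-q^{-2})z=0,\qquad qyz-q^{-1}zy=0,\\
qzx-q^{-1}xz+(q^2-q^{-2})y=0,\qquad qxyz+q^{-2}y^2+q^2z^2=0.
\end{gather*}
The spanning argument of Lemma~\ref{lem:basis} applies to the algebra with these relations. That algebra maps onto ${\rm gr}\,A$, where the $x^iz^\epsilon y^j$ are independent. So these relations present ${\rm gr}\,A$. They hold in $\mathbb T$ by substitution. The image of $x^iz^\epsilon y^j$ is a nonzero multiple of $(s+s^{-1})^is^{-\epsilon}P^{\epsilon+j}$. These images are independent, since $1$, $s^{-1}$ is a basis of $\F[s^{\pm1}]$ over $\F[s+s^{-1}]$.
\end{proof}

For $f\in A_r\setminus A_{r-1}$, call the image of $f+A_{r-1}$ in $\F[s^{\pm1}]P^r$ the {\it symbol} of $f$.

\begin{Definition}
A {\it degree function} is a map $d$ from $A\setminus\{0\}$ to a totally ordered abelian group such that $d(fg)=d(f)+d(g)$, $d(f+g)\le\max(d(f),d(g))$ when $f+g\neq0$, $d(f)=0$ for $f\in\F^\times$, and $d(f)>0$ for $f\notin\F$. In an ordered group we write $|m|=\max(m,-m)$.
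\end{Definition}

Order $\Z^2$ by the second coordinate, breaking ties by the first. Put $\nu(f)=(i,r)$, where $s^iP^r$ is the term in the symbol of $f$ with $i$ maximal. By Lemma~\ref{lem:symbol}, $\nu$ is a degree function. Taking $i$ minimal and reversing the tie-break gives a second degree function $\nu^-$. The leading coefficient of $gf$ is $q^{2\det(\nu(f),\nu(g))}$ times that of $fg$. So for $p\in\F^\times$ and nonzero $f$, $g$:
\begin{equation}\label{eq:comm}
\text{if $pfg-p^{-1}gf$ is $0$ or has $\nu$-value below $\nu(fg)$, then $p^2=q^{2\det(\nu(f),\nu(g))}$.}
\end{equation}

From now on a triple in $A$ means a $(p,\pi')$-triple for some $p\in\F^\times$ and $\pi'\in\F^4$. Call a triple {\it regular} whenever none of its elements $X_m$ is a scalar.

\begin{Lemma}\label{lem:gen}
A triple that generates $A$ is regular.
\end{Lemma}

\begin{proof}
Otherwise, after some moves, $X\in\F$. By Lemma~\ref{lem:basis}, $A=\F[Y]+Z\F[Y]$, and in particular $Y\notin\F$. The values $\nu(x^iy^j)=(i,j)$ meet infinitely many cosets of $\Z\nu(Y)$. Three elements with values in distinct cosets are independent in the right $\F[Y]$-module $A$. This is impossible, since that module has two generators.
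\end{proof}

\begin{Lemma}\label{lem:trop}
Let $(X,Y,Z)$ be a regular triple and $d$ a degree function with values in $\Gamma$. There is a homomorphism $\psi:\Z^2\to\Gamma$ such that $d(X_m)=|\psi(m)|$ for $m=(1,0),(0,1),(1,-1)$. Any such $\psi$ satisfies $d(X_m)=|\psi(m)|$ for all primitive $m$.
\end{Lemma}

\begin{proof}
We claim that in a regular triple the largest degree is the sum of the other two. Using $b$ we may assume $d(Z)$ is largest. If $d(Z)>d(X)+d(Y)$, then $Z^2$ is the only term of top degree in \eqref{eq:4}. If $d(Z)<d(X)+d(Y)$, then $XYZ$ is the only such term. Both are impossible, so the claim holds. Thus $\psi(1,0)=d(X)$ and $\psi(0,1)=\pm d(Y)$ will do, for a suitable sign.

Now let $(m,n)$ be a frame, and put $d_1=d(X_m)$, $d_2=d(X_n)$. By the claim, each of $d(X_{m+n})$, $d(X_{m-n})$ is $d_1+d_2$ or $|d_1-d_2|$. By \eqref{eq:sum} at least one of them is $d_1+d_2$. By \eqref{eq:prod} their sum is at most $2\max(d_1,d_2)$. Hence
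\[
\{d(X_{m+n}),d(X_{m-n})\}=\{d_1+d_2,|d_1-d_2|\}.
\]
The function $m\mapsto|\psi(m)|$ obeys the same rule. So agreement at $m$, $n$, $m-n$ implies agreement at $m+n$. The result follows by induction on the number of moves.
\end{proof}

\begin{Definition}
Put $e_0=1$, and $e_{im}=x_m^i$ for primitive $m$ and $i\ge1$. Thus $e_l=e_{-l}$ is defined for all $l\in\Z^2$.
\end{Definition}

\begin{Lemma}\label{lem:e}
The elements $e_l$ $(l\in\Z^2/\{\pm1\})$ form a basis of $A$, and $\nu(e_l)=|l|$.
\end{Lemma}

\begin{proof}
The triple $(x,y,z)$ is regular by Lemma~\ref{lem:gen}. By Lemma~\ref{lem:symbol}, we may take $\psi$ to be the identity in Lemma~\ref{lem:trop}, for both $\nu$ and $\nu^-$. So $\nu(e_l)=|l|$, and for $r\ge1$ we have $\nu(e_{(i,r)})=\nu^-(e_{(i,r)})=(i,r)$. Therefore the symbol of $e_{(i,r)}$ is a nonzero multiple of $s^iP^r$. These symbols form a basis of $\F[s^{\pm1}]P^r$, so the $e_{(i,r)}$ give a basis of $A_r/A_{r-1}$. The elements $e_{(i,0)}=x^i$ $(i\ge0)$ form a basis of $A_0$.
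\end{proof}

\begin{Definition}
For nonzero $f\in A$, let $\supp f$ be the set of $l\in\Z^2$ such that $e_l$ occurs in $f$. The {\it Newton polygon} $N(f)$ is the convex hull of $\supp f$; it is symmetric about $0$. For a linear form $\lambda$ on $\mathbb R^2$, let $h_f(\lambda)$ be the maximum of $\lambda$ on $N(f)$.
\end{Definition}

By Lemma~\ref{lem:e}, $\nu(f)$ is the largest element of $\supp f$. Now let $(m,n)$ be any frame. Its standard triple induces an isomorphism $A_\F(q,\tilde\pi)\to A$, where $\tilde\pi$ is the parameter of that triple. The moves commute with ${\rm SL}_2(\Z)$, so this isomorphism sends $e_{(i,j)}$ to $e_{im+jn}$. Transporting $\nu$ gives a map $\nu_{m,n}$, which picks the element of $\supp f$ that maximizes $\det(m,\cdot)$, with ties broken by $\det(\cdot,n)$. The map $\nu_{m,n}$ is additive on products, and it satisfies \eqref{eq:comm} for this order on~$\Z^2$.

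\begin{Lemma}\label{lem:h}
If $\lambda$ is injective on $\Z^2$, then $f\mapsto h_f(\lambda)$ is a degree function.
\end{Lemma}

\begin{proof}
Only $h_{fg}=h_f+h_g$ needs proof. It holds at $\det(m,\cdot)$ for each primitive $m$, because $\nu_{m,n}$ is additive. By homogeneity and continuity it holds at every linear form.
\end{proof}

The next lemma is the key step.

\begin{Lemma}\label{lem:segment}
For a regular triple $(X,Y,Z)$, each of $N(X)$, $N(Y)$, $N(Z)$ is a line segment.
\end{Lemma}

\begin{proof}
Using $b$, it suffices to treat $Y$. Suppose $N(Y)$ is not a segment. Then $h_Y(\lambda)>0$ for all $\lambda\ne0$. So
\[
\rho=\frac{h_X^2+h_Y^2-h_Z^2}{2h_Y^2}
\]
is a continuous real function on the projective line of linear forms. For $\lambda$ injective on $\Z^2$, Lemmas~\ref{lem:trop} and~\ref{lem:h} give a homomorphism $\psi:\Z^2\to\mathbb R$, and $\rho(\lambda)=\psi(1,0)/\psi(0,1)$. Hence for primitive $(i,j)$,
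\begin{equation}\label{eq:rho}
h_{X_{(i,j)}}(\lambda)=|i\rho(\lambda)+j|\,h_Y(\lambda).
\end{equation}
By continuity \eqref{eq:rho} holds for all $\lambda\ne0$.

We claim that $\rho$ takes some rational value at two distinct points. If $\rho$ is constant, then its value is rational, as we see at an integral $\lambda$. Otherwise, take a rational number strictly between the minimum and maximum of $\rho$. The projective line is a circle, so this value is taken on both arcs that join a minimum point to a maximum point. This proves the claim.

Write the rational value as $-j/i$ in lowest terms. By \eqref{eq:rho}, two independent linear forms vanish on $\supp X_{(i,j)}$. So $X_{(i,j)}$ is a scalar, which contradicts regularity.
\end{proof}

\begin{Lemma}\label{lem:det}
Let $(X,Y,Z)$ be a regular $(p,\pi')$-triple. The induced map $A_\F(p,\pi')\to A$ is injective. There exist $m,n\in\Z^2$ such that $r=\det(m,n)$ is nonzero, $p^2=q^{2r}$, and
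\begin{equation}\label{eq:N}
N(X)=[-m,m],\qquad N(Y)=[-n,n],\qquad N(Z)=[n-m,m-n].
\end{equation}
If the triple generates $A$, then $r=\pm1$.
\end{Lemma}

\begin{proof}
Take $\psi:\Z^2\to\Z^2$ from Lemma~\ref{lem:trop} for $d=\nu$, and put $m=\psi(1,0)$, $n=\psi(0,1)$. Since $\nu(f)$ is a vertex of $N(f)$, Lemma~\ref{lem:segment} gives \eqref{eq:N}. By regularity $\psi$ kills no primitive vector. So $\psi$ is injective and $r\ne0$.

If $m$, $n$ have the same sign in the order on $\Z^2$, then $\nu(Z)=|m-n|<|m|+|n|$. In this case \eqref{eq:1} and \eqref{eq:comm} give $p^2=q^{2r}$. If they have opposite signs, then $\nu(Z')=|m+n|<|m|+|n|$. The same argument for $(Y,X,Z')$ gives $p^2=q^{2\det(|n|,|m|)}=q^{2r}$.

The induced map sends the basis element $e_l$ of $A_\F(p,\pi')$ to an element with $\nu$-value $|\psi(l)|$. These values are distinct for distinct $\pm l$. So the map is injective, and on its image $\nu$ takes values in $\psi(\Z^2)$. If the map is onto, then $\psi(\Z^2)$ contains $\nu(x)$ and $\nu(y)$, so $r=\pm1$.
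\end{proof}

\begin{Lemma}\label{lem:linear}
Suppose a $(q,\pi')$-triple satisfies \eqref{eq:N} with $\det(m,n)=1$. Then it is a sign change of the standard triple $(x_m,x_n,x_{m-n})$.
\end{Lemma}

\begin{proof}
Using the isomorphism attached to $(m,n)$, we may assume that $(m,n)$ is the initial frame. The only lattice points on the segments \eqref{eq:N} are $0$ and the endpoints. So
\[
X=\mu_1x+\kappa_1,\qquad Y=\mu_2y+\kappa_2,\qquad Z=\mu_3z+\kappa_3
\]
with $\mu_i\in\F^\times$ and $\kappa_i\in\F$. By \eqref{eq:sum}, modulo the span of $1,x,y,z$ the products $xy$, $yz$, $xz$ are nonzero multiples of $e_{(1,1)}$, $e_{(1,-2)}$, $e_{(2,-1)}$. Hence
\[
xy,\quad yz,\quad xz,\quad x^2,\quad y^2,\quad z^2,\quad x,\quad y,\quad z,\quad 1
\]
are independent. From \eqref{eq:4} for $X,Y,Z$ subtract $\mu_1\mu_2\mu_3$ times \eqref{eq:4} for $x,y,z$, and compare coefficients. The first three give $\kappa_1=\kappa_2=\kappa_3=0$. The next three give $\mu_i^2=\mu_1\mu_2\mu_3$ for each $i$. Multiplying these equations yields $\mu_1\mu_2\mu_3=1$, so $\mu_i=\pm1$. The last four give $\pi'=(\mu_1\alpha,\mu_2\beta,\mu_3\gamma,\omega)$.
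\end{proof}

\section{The proof of Theorems \ref{thm:hat} and \ref{thm:rigid}}\label{sec:proof}

We keep the notation $A=A_\F(q,\pi)$. The next two lemmas reduce a solution of \eqref{eq:AW} to a regular triple.

\begin{Lemma}\label{lem:cent}
Assume $q$ is not a root of unity. Then the centralizer of each $f\in A\setminus\F$ is commutative.
\end{Lemma}

\begin{proof}
We may assume that $\F$ is algebraically closed. Let $D$ be the centralizer. By \eqref{eq:comm} with $p=1$, the values of $\nu$ on $D$ are nonnegative multiples of one primitive vector. So they are well ordered, and they meet finitely many cosets of $\Z\nu(f)$. For each such coset choose $g_i\in D$ with least value in that coset. Any nonzero element of $D$ can be lowered in value, or made zero, by subtracting a scalar multiple of some $f^jg_i$. So the $g_i$ generate $D$ over its central subalgebra $\F[f]$. Since $D$ is a domain, $D\otimes_{\F[f]}\F(f)$ is a finite-dimensional division algebra over $\F(f)$. By Tsen's theorem every such division algebra is commutative.
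\end{proof}

\begin{Lemma}\label{lem:weyl}
Assume $q$ is not a root of unity, and let $f,g\in A\setminus\F$. Then $qfg-q^{-1}gf\notin\F$.
\end{Lemma}

\begin{proof}
Suppose otherwise. By \eqref{eq:comm}, $\det(\nu_{m,n}(f),\nu_{m,n}(g))=1$ for every frame $(m,n)$. Put $\lambda_\theta=\det((\cos\theta,\sin\theta),\cdot)$, $F(\theta)=h_f(\lambda_\theta)$, and $G(\theta)=h_g(\lambda_\theta)$. The functions $F$, $G$ are continuous, periodic and nonnegative. Exclude the finitely many $\theta$ per period for which $\lambda_\theta$ is constant on an edge of $N(f)$ or $N(g)$. On each remaining interval, $F=\lambda_\theta(l)$ and $G=\lambda_\theta(l')$ for fixed vertices $l$, $l'$. The interval contains a rational direction, so $l=\nu_{m,n}(f)$ and $l'=\nu_{m,n}(g)$ for some frame. Differentiating, we find on each interval
\[
FG'-F'G=\det(l,l')=1.
\]
If $F(\theta_0)=0$, then the right derivative of $F$ at $\theta_0$ is nonnegative. So $FG'-F'G$ has a nonpositive limit as $\theta$ decreases to $\theta_0$, which is impossible. Thus $F>0$. But then $G/F$ is both periodic and strictly increasing, a contradiction.
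\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(ii) By Lemmas~\ref{lem:gen} and~\ref{lem:det}, \eqref{eq:N} holds with $r=\pm1$ and $p^2=q^{2r}$. If $r=-1$, make the first replacement; this swaps $m$, $n$. Now $r=1$ and $p=\pm q$. If $p\ne q$, make the second replacement. Then apply Lemma~\ref{lem:linear}. If $p=q$ at the outset and $q^4\ne1$, then $r=1$ and neither replacement occurs.

(i) Assume $X$, $Y$, $Z$ do not mutually commute. The conclusion is unaffected by extending $\F$, so we may assume $\F$ is algebraically closed. By Lemma~\ref{lem:cent} the six coefficients are scalars. At least two of $X$, $Y$, $Z$ are not scalars, say $X$ and $Y$. By Lemma~\ref{lem:weyl}, $g_z\ne0$ and $Z\notin\F$. By the same lemma $g_x$, $g_y$ are nonzero.

Put $\delta=q^2-q^{-2}$. Choose $\mu_1$, $\mu_2$ with $\delta^2\mu_1^2=g_yg_z$ and $\delta^2\mu_2^2=g_zg_x$, and put $\mu_3=-\delta\mu_1\mu_2/g_z$. After dividing $X$, $Y$, $Z$ by $\mu_1$, $\mu_2$, $\mu_3$ we have $g_x=g_y=g_z=-\delta$. So \eqref{eq:1}--\eqref{eq:3} hold for some scalars $\alpha'$, $\beta'$, $\gamma'$. Since $\omega$ is central in $\Delta_q$, the left side of \eqref{eq:4} commutes with $X$, $Y$, $Z$. By Lemma~\ref{lem:cent} it is a scalar. Thus $(X,Y,Z)$ is a $(q,\pi')$-triple.

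Suppose some sequence of moves gives a triple with a scalar entry. By Lemma~\ref{lem:weyl} that triple has a second scalar entry, so it generates a commutative algebra. This contradicts our assumption. Therefore $(X,Y,Z)$ is regular. In Lemma~\ref{lem:det} we have $q^2=q^{2r}$, so $r=1$. Now apply Lemma~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hat}]
By Lemma~\ref{lem:pbw}, $K=R[t]/(t^2-Tt+1)=\F[Q^{\pm1},t^{\pm1},U,V,W]$. This is a domain; let $L$ be its field of fractions. By Theorem~\ref{thm:C}, $C=A_K(Q,\pi)\subseteq A_L(Q,\pi)$. The element $Q$ is not a root of unity. So by Theorem~\ref{thm:rigid}(i), $(X,Y,Z)=(\mu_1x_m,\mu_2x_n,\mu_3x_{m-n})$ for some frame and some $\mu_i\in L^\times$. Apply Lemma~\ref{lem:basis} to the presentation of $C$ given by this standard triple. We see that $x_m$, $x_n$, $x_{m-n}$ belong to a $K$-basis of $C$, so $\mu_i\in K$. Lemma~\ref{lem:orbit} supplies $\sigma$.
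\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The conditions are necessary by Theorem~\ref{thm:rigid}(ii) and sufficient by Lemma~\ref{lem:sym}.

(iii) Put $L=\F(\alpha,\beta,\gamma,\omega)$, so that $\Delta_q\subseteq A_L(q,\pi)$. An automorphism $\varphi$ of the given kind sends $(x,y,z)$ to a $(q,\varphi(\pi))$-triple that generates $A_L(q,\pi)$. By Theorem~\ref{thm:rigid}(ii) and Lemma~\ref{lem:orbit}, $\varphi$ agrees on $x$, $y$, $z$ with an element of $\Sigma\rtimes{\rm PSL}_2(\Z)$. So it equals that element. This group acts faithfully by Lemma~\ref{lem:e}, and it preserves $\F[\alpha,\beta,\gamma,\omega]$.

(ii) Let $\varphi$ be an endomorphism with noncommutative image. For $A_\F(q,\pi)$, the map $\varphi$ is onto by Theorem~\ref{thm:rigid}(i), and then injective by Lemmas~\ref{lem:gen} and~\ref{lem:det}. For $\Delta_q$, Lemma~\ref{lem:cent} gives $\varphi(\pi)\in L^4$. By Theorem~\ref{thm:rigid}(i), the elements $\varphi(x)$, $\varphi(y)$, $\varphi(z)$ generate $A_L(q,\pi)$. Now the argument for (iii) gives $\varphi\in\Sigma\rtimes{\rm PSL}_2(\Z)$.
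\end{proof}

\section{Roots of unity}\label{sec:root}

It is natural to ask whether Theorem~\ref{thm:rigid}(i) and Corollary~\ref{cor}(ii) hold for all $q$ with $q^4\neq1$. In this section we show that they do not. The first example rests on the description of the skein algebra of the torus by Frohman and Gelca~\cite{FG}. Its parameter is that of Note~\ref{note:sph} for $T=U=V=W=0$.

\begin{Theorem}
Let $q$ be any root of unity, and let $\pi=(0,0,0,2q^2+2q^{-2})$. Then $A=A_\F(q,\pi)$ has an injective endomorphism that is not onto. In particular, for $q^2\neq1$ the conclusion of Theorem~{\rm\ref{thm:rigid}(i)} fails for $A$.
\end{Theorem}

\begin{proof}
Let $\iota$ be the automorphism of $\mathbb T$ that inverts $s$ and $P$. It fixes
\[
X=s+s^{-1},\qquad Y=P+P^{-1},\qquad Z=-q^{-1}(s^{-1}P+sP^{-1}).
\]
These elements satisfy \eqref{eq:1}--\eqref{eq:4}. Indeed, the terms of nonzero degree in $P$ cancel by Lemma~\ref{lem:symbol} and $\iota$-invariance. The parts of $YZ$, $ZY$, $Y^2$, $Z^2$ of degree zero are $-qX$, $-q^{-1}X$, $2$, $2$, which accounts for the remaining terms.

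Under the resulting map $A\to\mathbb T$, the part of top degree in $P$ of the image of $f$ is the symbol of $f$. So the map is injective. By the proof of Lemma~\ref{lem:e} and induction on the degree in $P$, its image is the fixed algebra $\mathbb T^\iota$. Choose $j>1$ with $q^{2j}=q^2$. Then $s\mapsto s$, $P\mapsto P^j$ defines an injective endomorphism of $\mathbb T$ that commutes with $\iota$. Its restriction to $\mathbb T^\iota$ misses $Y$. The last assertion holds because every standard triple generates $A$.
\end{proof}

\begin{Theorem}\label{thm:exotic}
Let $q$ be a primitive cube root of unity. Then $\Delta_q$ has an automorphism of order two that sends
\[
x\mapsto x,\qquad y\mapsto y-\beta(x^2-2),\qquad z\mapsto z-\beta x.
\]
This automorphism is not in $\Sigma\rtimes{\rm PSL}_2(\Z)$.
\end{Theorem}

\begin{proof}
Put $\kappa=q-q^{-1}$ and $\langle f,g\rangle=(qfg-q^{-1}gf)/\kappa$. Since $q+q^{-1}=-1$, the relations \eqref{eq:1}--\eqref{eq:3} read
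\[
\langle x,y\rangle-z=\gamma,\qquad\langle y,z\rangle-x=\alpha,\qquad\langle z,x\rangle-y=\beta.
\]
Thus $yx=q^2xy-q\kappa(\gamma+z)$ and $zx=q^{-2}xz+q^{-1}\kappa(\beta+y)$. Using these and $q^2+q+1=0$, we get
\[
\langle y,x\rangle=-qxy-q^2(\gamma+z),\qquad\langle x^2,z\rangle=\beta x+qxy+(1-q)(\gamma+z).
\]
Hence $\langle y,x\rangle+\langle x^2-2,z\rangle=\beta x+2\gamma$. Let $X$, $Y$, $Z$ denote the proposed images of $x$, $y$, $z$, and put $\chi=x^3-3x$. Then
\[
\langle X,Y\rangle-Z=\gamma-\beta\chi,\qquad\langle Y,Z\rangle-X=\alpha-2\beta\gamma+\beta^2\chi,\qquad\langle Z,X\rangle-Y=-\beta.
\]
By a result of Huang \cite[Section~3]{Hu}, $\chi$ is central when $q^2$ has order three. So the three right sides are central, and we obtain an endomorphism of $\Delta_q$. It fixes $x$ and negates $\beta$, so its square is the identity. By Lemma~\ref{lem:basis}, the image $\gamma-\beta\chi$ of $\gamma$ is not in $\F[\alpha,\beta,\gamma,\omega]$.
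\end{proof}

\begin{Note}
Since $\Delta_{-q}\cong\Delta_q$, Theorem~\ref{thm:exotic} gives extra automorphisms whenever $q^2$ has order three. We have not determined the full group ${\rm Aut}(\Delta_q)$ at roots of unity. In particular, we do not know whether it exceeds the group in Corollary~\ref{cor}(iii) when $q^2$ has finite order at least four.
\end{Note}

\end{document}
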